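\documentclass{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{bezoutOne}{B\'ezout's Theorem, Part I}
\newtheorem*{bezoutTwo}{B\'ezout's Theorem, Part II}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{context}[equation]{B\'ezout Context}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GG}{{C_2}}
\newcommand{\copt}{{\mathbb H}}
\newcommand{\cd}{\widehat{c}}
\newcommand{\cw}{\widehat{c}_{\omega}}
\newcommand{\cxw}{\widehat{c}_{\chi\omega}}
\newcommand{\Xpq}[2]{\PP(\C^{#1+#2\sigma})}
\newcommand{\gr}[1]{\langle #1\rangle}

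\begin{document}

\title[A short proof of the equivariant B\'ezout theorem]
{A short proof of the algebraic $\GG$-equivariant B\'ezout theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costenoble, Hudson, and Tilson showed that the Euler class of a sum of line
bundles over a $\GG$-projective space, in ordinary cohomology with Burnside ring
coefficients, depends only on three ranks and three degrees, and they wrote it
as an explicit combination of at most three basis elements.
We give a short proof of both results.
Restricting to the fixed set and inverting the Euler class of the sign
representation turns the calculation into a product of linear polynomials,
and the coefficients can then be read off from triples of integers.
The argument needs neither the freeness of the cohomology of projective space,
nor its relations, nor the known formulas for the Euler classes of line bundles.
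\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The algebraic content of B\'ezout's theorem \cite{Fulton} is a formula for an
Euler class. An intersection of hypersurfaces of degrees $d_1,\dots,d_n$ in
$\PP^{N-1}$ is cut out by a section of $F=O(d_1)\oplus\dots\oplus O(d_n)$, and
\[
    e(F)=\Delta\,\cd^{\,n}\in H^*(\PP^{N-1};\Z)=\Z[\cd\,]/(\cd^{\,N}).
\]
Here the \emph{degree} $\Delta$ is $d_1\cdots d_n$ if $n<N$ and is taken to be
$0$ otherwise. To prove this, one checks that $e(O(d))=d\,\cd$ and multiplies.

In \cite{CHTAlgebraic}, Costenoble, Hudson, and Tilson found the analogue of this
formula for the group $\GG$ of order two, using the ordinary cohomology with
extended grading of \cite{CW}. We show here that their theorem can be proved in
nearly the same way as the classical one.

Let $\C^{p+q\sigma}$ be the complex representation with $p$ trivial and $q$ sign
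summands, where $p+q>0$, and put $X=\Xpq pq$. The fixed set of $X$ is the
disjoint union of $X^0=\PP(\C^p)$ and $X^1=\PP(\C^{q\sigma})$.
The hypotheses of \cite{CHTAlgebraic} are as follows.

\begin{context}\label{context}
Let $F$ be a direct sum of complex $\GG$-line bundles over $X$, with
nonequivariant rank $n$ and degree $\Delta$. For $i=0,1$, let $n_i$ and
$\Delta_i$ be the rank and degree of the fixed subbundle $F^\GG$ over $X^i$.
The ranks are required to satisfy
\[
    n<p+q,\qquad n-q\le n_0\le n,\qquad n-p\le n_1\le n.
\]
\end{context}

\begin{bezoutOne}
The class $e(F)$ and the pair of triples $(n,n_0,n_1)$,
$(\Delta,\Delta_0,\Delta_1)$ determine each other.
Under direct sum, ranks add and degrees multiply, subject to the convention
that a degree is $0$ when the rank exceeds the dimension of the base.
\end{bezoutOne}

This is Theorem~\ref{thm:one} below. Our proof shows that it remains true
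without the inequalities on the ranks.
The second part refers to the basis of the cohomology of $X$, as a module over
the cohomology of a point, constructed in \cite{CHTProj}.

\begin{bezoutTwo}
At most three basis elements occur in the expansion of $e(F)$.
\end{bezoutTwo}

This is Theorem~\ref{thm:two}, which includes the formulas of
\cite{CHTAlgebraic} for the three elements and their coefficients.

The degrees of $F$ record the images of $e(F)$ in the nonequivariant cohomology
of $X$, $X^0$, and $X^1$. The difficulty is that these images do not determine a
general class. The proof in \cite{CHTAlgebraic} singles out a subgroup whose
elements they do determine, and then uses the formulas of
\cite[Proposition~6.5]{CHTProj} for line bundles to show that $e(F)$ belongs to it.
Direct calculations of $e(F)$ from those formulas appear in
\cite[Proposition~6.12]{CHTProj} and \cite[\S1]{CHGeometric}.

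We instead retain slightly more information on the fixed set, by allowing a
polynomial variable $\xi$ with $2\xi=0$. The result is a ring map $\Psi$ that is
injective in every even grading, and multiplying linear factors gives
\begin{equation}\label{eqn:main}
    \Psi(e(F))=\bigl(\Delta\,\cd^{\,n},\
        \Delta_0\,\cd^{\,n_0}(1+\xi\cd\,)^{n_1},\
        \Delta_1\,\cd^{\,n_1}(1+\xi\cd\,)^{n_0}\bigr).
\end{equation}
Both parts of the theorem follow from this formula.

The tools are not new. Inverting Euler classes in order to pass to the fixed set
is the localization method of Segal and tom~Dieck \cite{Segal,tomDieck}.
Lewis \cite{Lewis} computed products in the cohomology of projective spaces by
restricting to the underlying space and the fixed set. In the extended grading,
Costenoble and Hudson use the injectivity of restriction to the fixed set, in even
gradings, for $BU(2)$ and $BT^2$; see \cite[Corollary~3.5]{CHBU2} and
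\cite{CHBT2}. Our Lemma~\ref{lem:line} is the calculation of
\cite[Proposition~6.5]{Costenoble} for a bundle of arbitrary degree. Checking the
coefficients in Part~II on restrictions is also how \cite{CHTAlgebraic} concludes.
What we add is formula~\eqref{eqn:main} and the observation that it makes the rest
of the earlier argument unnecessary.

Section~\ref{sec:cohomology} collects the background we need,
Section~\ref{sec:bezout} proves the two parts of the theorem, and
Section~\ref{sec:comparison} compares the proof with the earlier ones.
Numbered references to \cite{CHTAlgebraic} are to its arXiv version.

\section{The cohomology of $X$ and its fixed set}\label{sec:cohomology}

\subsection{Ordinary cohomology}
Equivariant cohomology will have Burnside ring coefficients and nonequivariant
cohomology will have integer coefficients. We regard $X$ as a space over
$B=\Xpq\infty\infty$ and grade on $RO(\Pi B)$, as in \cite{CW,CHTProj}.
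We write $H_\GG^\mu(X)$ for unreduced cohomology.

A grading $\mu$ is specified by its real rank $|\mu|$ and the ranks of its fixed
parts over the two components of $B^\GG$. It is \emph{even} if all three are even,
and we write $\gr{r,r_0,r_1}$ for the grading with ranks $2r$, $2r_0$, and $2r_1$.
If $\omega$ is the grading of the tautological line bundle, then
\[
    \gr{r,r_0,r_1}=(r_0-r_1)(\omega-2)+2r_0+2(r-r_0)\sigma .
\]
The Euler class $e(F)$ lies in grading $\gr{n,n_0,n_1}$, and Euler classes take
sums to products. There are natural ring maps, the restriction and the
fixed-point map,
\begin{align*}
    \rho\colon H_\GG^{\gr{r,r_0,r_1}}(X)&\to H^{2r}(X),\\
    (-)^\GG\colon H_\GG^{\gr{r,r_0,r_1}}(X)&\to H^{2r_0}(X^0)\oplus H^{2r_1}(X^1),
\end{align*}
defined likewise in the other gradings. They send $e(F)$ to the Euler classes of
the underlying bundle and of $F^\GG$, respectively.

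Let $e$ be the Euler class of the real sign representation and let $\tau$ be the
transfer. The cofiber sequence $(\GG)_+\to S^0\to S^\sigma$ gives an exact sequence
\begin{equation}\label{eqn:exact}
    H^{|\mu|}(X)\xrightarrow{\ \tau\ }H_\GG^\mu(X)
    \xrightarrow{\ e\ }H_\GG^{\mu+\sigma}(X).
\end{equation}
As in any Mackey functor, $\rho\tau=1+t$, where $t$ generates $\GG$.
The involution of $X$ is homotopic to the identity, and $t$ preserves the
orientation of an even grading. Hence $\rho\tau=2$ when $\mu$ is even.

The $RO(\GG)$-graded cohomology $\copt$ of a point is a commutative ring,
computed by Stong; see \cite{Lewis} or \cite{Costenoble}. We need the following
facts about it.
\begin{itemize}
\item In integer gradings it consists of the Burnside ring $A(\GG)$, in grading $0$.
\item The group $\copt^{2\sigma-2j}$ is $\Z e^2$ for $j=0$, is infinite cyclic on a
class $\xi$ for $j=1$, and vanishes for $j\ge2$.
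\item In gradings of positive rank it is spanned by the elements $e^j$, of infinite
order, and $e^j\xi^k$, of order $2$, where $j,k\ge1$. Consequently
\begin{equation}\label{eqn:point}
    \copt[e^{-1}]=\Z[e^{\pm1},\xi]/(2\xi).
\end{equation}
\item The element $\kappa=2-\tau(1)$ satisfies $e\kappa=2e$, and for $j\ge1$ there
is a class $e^{-j}\kappa$ whose product with $e^j$ is $\kappa$.
\end{itemize}
We also use the transfers $\tau(\iota^{2j})$, $j\in\Z$, where $\iota$ is the
nonequivariant unit placed in grading $\sigma-1$.

\subsection{Projective space and its fixed set}
Write $\chi L=L\otimes\C^\sigma$. Every $\GG$-line bundle over $X$ is isomorphic to
some $O(d)$ or $\chi O(d)$ \cite[Theorem~6.3]{CHTProj}.
The action on the fibers of $O(d)$ is trivial over $X^0$ and is by $(-1)^d$ over
$X^1$, and $\chi$ reverses both signs. Thus a summand of $F$ contributes to the
fixed ranks as follows:
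\begin{equation}\label{eqn:types}
\begin{array}{c|cccc}
    & O(\text{odd}) & O(\text{even}) & \chi O(\text{odd}) & \chi O(\text{even})\\ \hline
    (n_0,n_1) & (1,0) & (1,1) & (0,1) & (0,0)
\end{array}
\end{equation}
If $X^i$ is empty, we regard the summands as restricted from $B$ and let this table
define $n_i$; in that case $\Delta_i=0$.

Put $\cw=e(O(1))$ and $\cxw=e(\chi O(1))$, and let $\zeta_0$ and $\zeta_1$ be the
classes constructed in \cite{Costenoble}. All we use about $\zeta_0$ and $\zeta_1$
is contained in the following table of standard values \cite{CHTProj}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
    x & \text{grading} & \rho(x) & x^\GG\\ \hline
    \zeta_0 & \gr{0,-1,0} & 1 & (0,1)\\
    \zeta_1 & \gr{0,0,-1} & 1 & (1,0)\\
    \cw & \gr{1,1,0} & \cd & (\cd,1)\\
    \cxw & \gr{1,0,1} & \cd & (1,\cd\,)
\end{array}
\qquad
\begin{array}{c|ccc}
    x & \text{grading} & \rho(x) & x^\GG\\ \hline
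    e & \sigma & 0 & (1,1)\\
    \xi & \gr{0,-1,-1} & 1 & (0,0)\\
    e^{2j}\kappa & \gr{j,0,0} & 0 & (2,2)\\
    \tau(\iota^{2j}) & \gr{0,-j,-j} & 2 & (0,0)
\end{array}
\]

Set $p_0=p$ and $p_1=q$. The equivariant cohomology of a fixed component is
\begin{equation}\label{eqn:fixed}
    H_\GG^{RO(\Pi B)}(X^i)=\copt[\cd,\zeta_{1-i}^{\pm1}]/(\cd^{\,p_i}),
\end{equation}
where $\cd$, in grading $2$, is the Euler class of $O(1)$ with the trivial action
(compare \cite[Proposition~6.4]{Costenoble}).
Indeed, $X^i$ is a projective space with trivial action, so the usual induction on
cells gives $\copt[\cd\,]/(\cd^{\,p_i})$ in the gradings from $RO(\GG)$.
The grading of $\zeta_{1-i}$ generates a complement to $RO(\GG)$ in $RO(\Pi B)$ and
becomes zero over $X^i$. There, $\zeta_{1-i}$ is an element of $A(\GG)$, and the
table shows that it is a unit.

\subsection{The preferred basis}
This subsection is needed only for Part~II.
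By \cite[Theorem~A]{CHTProj}, for $j\ge1$ there are classes
$\zeta_0^{-j}\cw^{\,p}$ and $\zeta_1^{-j}\cxw^{\,q}$ whose products with
$\zeta_0^j$ and $\zeta_1^j$ are $\cw^{\,p}$ and $\cxw^{\,q}$, respectively.
The preferred $\copt$-basis $F_{p,q}(m)$ of $H_\GG^{m\omega+RO(\GG)}(X)$ given in
that paper is defined by
\[
    F_{p,0}(m)=\{\zeta_1^{m-a}\cw^{\,a}\mid 0\le a<p\},\qquad
    F_{0,q}(m)=\{\zeta_0^{-m-b}\cxw^{\,b}\mid 0\le b<q\},
\]
and, for $p,q>0$,
\[
    F_{p,q}(m)=
    \begin{cases}
        \{\zeta_1^m\}\cup\cw F_{p-1,q}(m-1) & \text{if $m\ge0$,}\\
        \{\zeta_0^{-m}\}\cup\cxw F_{p,q-1}(m+1) & \text{if $m<0$.}
    \end{cases}
\]
Here the factor $\cw$ or $\cxw$ raises the corresponding exponent of each monomial
by one. For $0\le r<p+q$, the member of $F_{p,q}(m)$ whose grading has rank $2r$
is called $P_r^{(m)}$.

\begin{lemma}\label{lem:basis}
The following monomials belong to the preferred basis:
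\begin{align*}
    &\zeta_0^s\,\cw^{\,a}\,\cxw^{\,b}
        &&\text{for $0\le a\le p$, $0\le b<q$, and $s\le1$, with $a=p$ if $s<0$;}\\
    &\zeta_1^s\,\cw^{\,a}\,\cxw^{\,q}
        &&\text{for $0\le a<p$ and $s\le0$.}
\end{align*}
\end{lemma}

\begin{proof}
This is part of \cite[Proposition~4.7]{CHTProj}, and follows directly by induction
on $p+q$. It is clear if $pq=0$, and for the monomials $1$ and $\zeta_0$.
For any other monomial on the list, $m$ is $a-b-s$ or $a-q+s$, so the exponent of
$\cw$ is positive if $m\ge0$ and that of $\cxw$ is positive if $m<0$.
Lowering that exponent by one gives a monomial on the list for $(p-1,q)$ or
$(p,q-1)$, respectively.
\end{proof}

\section{Proof of the equivariant B\'ezout theorem}\label{sec:bezout}

We begin by refining the fixed-point map, using \eqref{eqn:point}
and~\eqref{eqn:fixed}.

\begin{definition}
For $i=0,1$, let
\[
    \lambda_i\colon H_\GG^{RO(\Pi B)}(X)\to\Z[\xi,\cd\,]/(2\xi,\cd^{\,p_i})
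\]
be the ring map that restricts to $X^i$ and then sets $e=1$ and $\zeta_{1-i}=1$.
Let $\Psi=(\rho,\lambda_0,\lambda_1)$.
\end{definition}

The $i$th component of the fixed-point map also factors through $X^i$ and sends
$e$ and $\zeta_{1-i}$ to $1$. It is therefore obtained from $\lambda_i$ by
setting $\xi=0$.

\begin{proposition}\label{prop:detect}
The map $\Psi$ is injective on $H_\GG^\mu(X)$ for every even grading $\mu$.
\end{proposition}

\begin{proof}
Suppose that $\Psi(x)=0$. Once $e$ is inverted in \eqref{eqn:fixed}, setting
$e=\zeta_{1-i}=1$ loses nothing in a fixed grading, because the grading determines
the powers of $e$ and $\zeta_{1-i}$ accompanying each monomial in $\xi$ and $\cd$.
So, for large $N$, the class $e^Nx$ vanishes on $X^\GG$ and comes from
$H_\GG^{\mu+N\sigma}(X,X^\GG)$. This group is zero when $|\mu|+N$ exceeds the real
dimension of $X$, since $X$ is built from $X^\GG$ by attaching finitely many free
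cells $\GG\times D^j$, each contributing $H^{|\mu|+N}(D^j,S^{j-1})=0$.
Thus $e^Nx=0$ for large $N$.

If $x\ne0$, let $y=e^jx$ be the last nonzero term of $x,ex,e^2x,\dots$.
By \eqref{eqn:exact}, $y=\tau(u)$ for some nonzero $u\in H^{|\mu|+j}(X)$.
The nonequivariant cohomology of $X$ is even and torsion free, so $j$ is even and
$\rho(y)=2u\ne0$. This contradicts $\rho(x)=0$.
\end{proof}

\begin{lemma}\label{lem:line}
If $L$ is $O(d)$ or $\chi O(d)$, then
\[
    \lambda_i(e(L))=
    \begin{cases}
        d\,\cd & \text{if $\GG$ acts trivially on the fibers over $X^i$,}\\
        1+d\,\xi\cd & \text{otherwise.}
    \end{cases}
\]
\end{lemma}

\begin{proof}
Up to a power of $\zeta_{1-i}$, the restriction of $e(L)$ to $X^i$ is a class $y$ of
grading $2$ in the first case and $2\sigma$ in the second.
In the first case, $y\in A(\GG)\,\cd$ by \eqref{eqn:fixed}. So $\xi$ does not appear,
and $\lambda_i(e(L))=y^\GG=d\,\cd$.
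In the second, $y=ae^2+b\,\xi\cd$ for integers $a$ and $b$. The fixed subbundle is
zero, so $a=y^\GG=1$, while $b\,\cd=\rho(y)=d\,\cd$.
\end{proof}

\begin{theorem}[B\'ezout's Theorem, Part I]\label{thm:one}
Let $F$ be any sum of $\GG$-line bundles over $X$. Then \eqref{eqn:main} holds.
The homogeneous class $e(F)$ determines, and is determined by, its grading
$\gr{n,n_0,n_1}$ and the degrees $(\Delta,\Delta_0,\Delta_1)$.
Under direct sum, ranks add and degrees multiply, except that $\Delta$, $\Delta_0$,
or $\Delta_1$ becomes $0$ when the corresponding rank reaches $p+q$, $p$, or $q$.
\end{theorem}

\begin{proof}
The first component of \eqref{eqn:main} is the nonequivariant theorem.
Since $2\xi=0$, the factor $1+d\,\xi\cd$ equals $1$ for even $d$ and $1+\xi\cd$ for
odd $d$. Multiplying over the summands, we get from Lemma~\ref{lem:line} that
\[
    \lambda_i(e(F))=\Delta_i\,\cd^{\,n_i}(1+\xi\cd\,)^s,
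\]
where $s$ counts the summands of odd degree with nontrivial action over $X^i$.
By \eqref{eqn:types}, $s=n_{1-i}$ unless $F$ has a summand $O(2d)$. If it has one,
then $\Delta_i$ is even, so $\Delta_i\xi=0$ and the exponent does not matter.
This proves \eqref{eqn:main}.

By Proposition~\ref{prop:detect}, the ranks and degrees therefore determine $e(F)$.
Conversely, the grading of $e(F)$ gives the ranks, and the equations
\[
    \rho(e(F))=\Delta\,\cd^{\,n},\qquad
    e(F)^\GG=(\Delta_0\,\cd^{\,n_0},\Delta_1\,\cd^{\,n_1})
\]
give the degrees. Applied to $e(F\oplus F')=e(F)e(F')$, they also give the last
assertion.
\end{proof}

To state Part~II, assume the B\'ezout context~\ref{context}. Put $m=n_0-n_1$ and
$\ell=n-n_0-n_1$, and let $\epsilon\in\{0,1\}$ have the parity of $\ell$. Define
\begin{align*}
    (U,\tau_n)&=
    \begin{cases}
        \bigl(\zeta_0^{2p-n-m}\,\cw^{\,p}\,\cxw^{\,n-p},\ \tau(\iota^{2(n-n_1-p)})\bigr)
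            & \text{if $n+m>2p$,}\\
        \bigl(\zeta_1^{2q-n+m}\,\cw^{\,n-q}\,\cxw^{\,q},\ \tau(\iota^{2(n-n_0-q)})\bigr)
            & \text{if $n-m>2q$,}\\
        \bigl(\zeta_0^{\epsilon}\,\cw^{\,(n+m+\epsilon)/2}\,\cxw^{\,(n-m-\epsilon)/2},\
            \tau(\iota^{\ell-\epsilon})\bigr)
            & \text{otherwise,}
    \end{cases}\\
    V&=
    \begin{cases}
        \zeta_0\,\cw^{\,n_0+1}\,\cxw^{\,n_1} & \text{if $n_0<p$,}\\
        \zeta_0^{p-n_0}\,\cw^{\,p}\,\cxw^{\,n_1} & \text{if $n_0\ge p$,}
    \end{cases}\\
    W&=
    \begin{cases}
        \cw^{\,n_0}\,\cxw^{\,n_1} & \text{if $n_1<q$,}\\
        \zeta_1^{q-n_1}\,\cw^{\,n_0}\,\cxw^{\,q} & \text{if $n_1\ge q$.}
    \end{cases}
\end{align*}

\begin{theorem}[B\'ezout's Theorem, Part II]\label{thm:two}
In the B\'ezout context~\ref{context}, we have
\[
    e(F)=\alpha U+\beta V+\gamma W,
\]
where the coefficients, and an index $k$, are as follows.
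\begin{enumerate}
\item For $\Delta$ even, $k=\min\{n_0,p-1\}+\min\{n_1,q\}+1$ and
\[
    \alpha=\frac\Delta2\,\tau_n,\qquad
    \beta=\frac{\Delta_1-\Delta_0}2\,e^{2(n-k)}\kappa,\qquad
    \gamma=\frac{\Delta_0}2\,e^{2(n-k+1)}\kappa.
\]
If $\Delta_0$ is odd, then $n-k+1=\ell>0$ and $\gamma$ stands for $\Delta_0e^{2\ell}$.
\item For $\Delta$ odd and $\Delta_0\ne0$, $k=n+1$ and
\[
    \alpha=\frac{\Delta-\Delta_0}2\,\tau(1),\qquad
    \beta=\frac{\Delta_1-\Delta_0}2\,e^{-2}\kappa,\qquad
    \gamma=\Delta_0.
\]
\item For $\Delta$ odd and $\Delta_0=0$, $k=n+1$ and
\[
    \alpha=\frac{\Delta-\Delta_1}2\,\tau(1),\qquad \beta=0,\qquad \gamma=\Delta_1.
\]
\end{enumerate}
In every case, $\beta$ is to be read as $0$ if $n_1\ge q$.
The monomials that occur are basis elements: $U=P_n^{(m)}$, while
$V=P_k^{(m)}$ if $\beta\ne0$ and $W=P_{k-1}^{(m)}$ if $\gamma\ne0$.
\end{theorem}

\begin{proof}
We first check that the formula makes sense, and then apply $\Psi$ to it.

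\emph{Parities.}
If $F$ has a summand $O(2d)$, all three degrees are even, and we are in case~(1).
Suppose that it has none. By \eqref{eqn:types}, $\ell$ is then the number of
summands of even degree, and $\Delta_i$ is odd whenever $n_i<p_i$.
The B\'ezout context gives $n_i+\ell\le p_i$ and $n<p+q$, so the three cases become
\begin{enumerate}
\item $\ell>0$, $n_0<p$, and $n_1<q$;
\item $\ell=0$, $n_0<p$, and $n_1\le q$;
\item $\ell=0$, $n_0=p$, and $n_1<q$.
\end{enumerate}
In each of them $W=\cw^{\,n_0}\cxw^{\,n_1}$ and $k=n_0+n_1+1$, and in the last two
$\tau_n=\tau(1)$. Hence, with the stated conventions, all the coefficients are defined.

\emph{Basis elements and gradings.}
The inequalities $|m|\le n<p+q$ put $U$ on the list in Lemma~\ref{lem:basis}.
(In its third form, the exponent of $\cxw$ can equal $q$ only if $\epsilon=0$.)
If $\beta\ne0$, then $n_1<q$, so $V$ is on the list, with grading $\gr{k,n_0,n_1}$.
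If $\gamma\ne0$, then either $n_0<p$ or we are in case~(3), so $W$ is on the list,
with grading $\gr{k-1,n_0,n_1}$.
Adding the gradings in the table shows that $\tau_nU$, and each nonzero term of the
formula, has grading $\gr{n,n_0,n_1}$. This identifies the three basis elements.

\emph{The formula.}
For integers $D$, $D_0$, and $D_1$, write
\[
    [D,D_0,D_1]=\bigl(D\,\cd^{\,n},\ D_0\,\cd^{\,n_0}(1+\xi\cd\,)^{n_1},\
        D_1\,\cd^{\,n_1}(1+\xi\cd\,)^{n_0}\bigr).
\]
This is additive, and does not depend on $D_i$ if $n_i\ge p_i$.

Since $e$ annihilates transfers, $\lambda_i(\tau_n)=0$.
Since $\lambda_i(e^{2j}\kappa)=2$ and $2\xi=0$, we have
$\Psi(e^{2j}\kappa\,x)=(0,2x^\GG)$ for every $x$.
The table gives $V^\GG=(0,\cd^{\,n_1})$ and $W^\GG=(\cd^{\,n_0},\cd^{\,n_1})$;
where $\zeta_i$ has a negative exponent, the $i$th component lies in
$H^{2n_i}(X^i)=0$. Therefore
\[
    \Psi(\tau_nU)=[2,0,0],\qquad
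    \Psi(e^{2j}\kappa V)=[0,0,2],\qquad
    \Psi(e^{2j}\kappa W)=[0,2,2].
\]
When $F$ has no summand $O(2d)$, Lemma~\ref{lem:line} applied to $\cw$ and $\cxw$
shows in addition that $\Psi(e^{2\ell}W)$ is $[0,1,1]$ if $\ell>0$ and $[1,1,1]$ if
$\ell=0$. So $\Psi(\alpha U+\beta V+\gamma W)$ is
\begin{alignat*}{2}
    &[\Delta,0,0]+[0,0,\Delta_1-\Delta_0]+[0,\Delta_0,\Delta_0]
        &\qquad&\text{in case (1),}\\
    &[\Delta-\Delta_0,0,0]+[0,0,\Delta_1-\Delta_0]+[\Delta_0,\Delta_0,\Delta_0]
        &&\text{in case (2),}\\
    &[\Delta-\Delta_1,0,0]+[\Delta_1,\Delta_1,\Delta_1]
        &&\text{in case (3).}
\end{alignat*}
This is valid also for $n_1\ge q$, when both $\beta$ and $[0,0,\Delta_1-\Delta_0]$
are zero. Each sum equals $[\Delta,\Delta_0,\Delta_1]$, the last because $n_0=p$.
By \eqref{eqn:main} this is $\Psi(e(F))$, and Proposition~\ref{prop:detect}
completes the proof.
\end{proof}

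\begin{remark}
Theorems~\ref{thm:one} and~\ref{thm:two} contain
\cite[Theorems~2.11 and~2.12]{CHTAlgebraic}, with two differences in presentation.
First, that paper retains the term $\beta V$ when $n_1\ge q$ and observes that
$e^{2j}\kappa V=0$ there. This follows from Proposition~\ref{prop:detect}, because
$[0,0,2]=0$. (Our index $k$ can equal $p+q$ only when $\beta=0$, and one may then
renumber the remaining term.)
Second, its Part~I includes the assertion that $e(F)$ lies in a subgroup
$\tilde T$. This means that each coefficient of $e(F)$ in the preferred basis lies in
$A(\GG)$ or is an integer multiple of some $\tau(\iota^{2j})$, $e^j$, or
$e^{-j}\kappa$, which is visible in Theorem~\ref{thm:two}.
\end{remark}

\begin{remark}
For the sum of four copies of $\chi O(2)$ over $\Xpq55$, the ranks are $(4,0,0)$ and
$\Psi(e(F))=[16,1,1]=8\,[2,0,0]+[0,1,1]$. Thus
\[
    e(F)=8\tau(\iota^4)\,\cw^{\,2}\,\cxw^{\,2}+e^8,
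\]
in agreement with \cite[Remark~2.14]{CHTAlgebraic}.
\end{remark}

\section{Comparison with the earlier proofs}\label{sec:comparison}

Any proof has to deal with classes that the degrees cannot see. For example,
$e^2\xi\,\cw\,\cxw$ has the same grading as the Euler class of three copies of
$\chi O(2)$ and is killed by $\rho$ and $(-)^\GG$. It is nonzero for $p\ge2$,
because $\lambda_0$ sends it to $\xi\cd\,(1+\xi\cd\,)$.

The proof in \cite{CHTAlgebraic} excludes such classes by means of a subgroup and an
ideal of $\copt$, and the corresponding subgroup and ideal of the cohomology of $X$.
Already for Part~I, it takes from \cite{CHTProj} the freeness theorem, the positions
of the basis elements, the fact that they restrict to nonequivariant bases, and the
Euler classes of the four types of line bundles. It then treats separately the
possible positions of a class relative to the basis.
The calculations in \cite[Proposition~6.12]{CHTProj} and \cite[\S1]{CHGeometric}
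multiply those four Euler classes using the relations in the cohomology ring.

Here, Proposition~\ref{prop:detect} and Lemma~\ref{lem:line} replace all of these
steps. They rest only on the exact sequence of a pair, the
sequence~\eqref{eqn:exact}, the cohomology of a point, and its
consequence~\eqref{eqn:fixed}. The structure theory of \cite{CHTProj} enters only to
supply the basis elements in which Part~II is stated, and we never use that they
span or are independent. The Euler classes of line bundles become consequences.
For instance, when $p,q\ge2$, Theorem~\ref{thm:two} gives
\[
    e(O(2d))=d\bigl(\tau(\iota^{-2})\,\zeta_0\,\cw+e^{-2}\kappa\,\cw\,\cxw\bigr),
\]
which is one of the formulas of \cite[Proposition~6.5]{CHTProj}.

\end{document}
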